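\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rmax}{\mc R_{\max}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

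\begin{document}

\title[Level sets of the signature]{Level sets of the signature and the equality case of the Milnor--Wood inequality for flat symplectic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Pansu and Wan proved that the signature of a flat symplectic bundle of rank $2n$ over a surface $\Sigma$ with boundary is at most $2n|\chi(\Sigma)|$. We sharpen this theorem to a classification, in every rank and every genus. Among representations whose boundary holonomies do not have eigenvalue $1$, the signature and one sign per boundary circle determine the connected component whenever the inequality is strict. When equality holds they determine $2^{2g}$ components. We parametrize all representations attaining equality, and in positive genus we show that their holonomy grows exponentially along self-avoiding paths.
\end{abstract}

\maketitle
\tableofcontents

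\section*{Introduction}

Let $\Sigma$ be a compact connected oriented surface of genus $g$, with $q\geq1$ boundary components and Euler characteristic $\chi<0$. Its fundamental group
$$\pi=\Big\langle a_1,b_1,\dots,a_g,b_g,c_1,\dots,c_q\ \Big|\ \prod_{i}[a_i,b_i]\prod_jc_j=1\Big\rangle,\qquad [a,b]=aba^{-1}b^{-1},$$
is free of rank $r=2g+q-1=|\chi|+1$. Let $(E,\Omega)$ be a real symplectic space of dimension $2n$, and put $G=\Sp(E,\Omega)$. For $\rho\in\Hom(\pi,G)$ we write $A_i,B_i,C_j$ for the images of the generators and $\mc E$ for the associated flat bundle. The cup product defines a nondegenerate quadratic form on the image of $\mathrm H^1(\Sigma,\partial\Sigma;\mc E)$ in $\mathrm H^1(\Sigma;\mc E)$, whose signature is denoted by $\sign(\rho)$. The main results of Kim, Pansu and Wan \cite{KPW1} are
\begin{equation}\label{KPW}
\sign(\rho)=2\,\mathrm T(\Sigma,\rho)+\boldsymbol\rho(\partial\Sigma),\qquad |\sign(\rho)|\leq 2n|\chi|.
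\end{equation}
Here $\mathrm T$ is the Toledo invariant of Burger, Iozzi and Wienhard \cite{BIW}, and $\boldsymbol\rho$ is the Rho invariant of the boundary.

The same authors extended \eqref{KPW} to $\mathrm U(p,q)$ in \cite{KPW2}, and found all values of the signature in \cite{KPW3,KPW4}. For $G$, every integer allowed by the inequality occurs. Much less is known about the representations having a given signature. For $\PSL(2,\R)$ and $\SL(2,\R)$, with boundary holonomies of prescribed type, the components were determined by Goldman \cite{Go} and by Kim and Wan \cite{KW}. For the compact group $\mathrm U(p)$, Wan \cite{Wan} proved that the signature classifies the components of the set where no boundary holonomy has eigenvalue $1$. We know of no such result for a noncompact group of higher rank. Nor does the equality case in \eqref{KPW} reduce to the theory of maximal representations, because maximality of the signature neither implies nor follows from maximality of $\mathrm T$, see \cite{KPW3}.

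We solve both problems for $G$. Put $G^*=\{C\in G:\det(1-C)\neq0\}$, and $\eps(C)=\sgn\det(1-C)$ for $C\in G^*$. The signature is locally constant on the open dense set
$$\mc R^*=\{\rho\in\Hom(\pi,G): C_1,\dots,C_q\in G^*\}.$$
For $s\in\Z$ and $\eps\in\{\pm1\}^q$, let $\mc R(s,\eps)\subset \mc R^*$ be defined by $\sign(\rho)=s$ and $\eps(C_j)=\eps_j$ for all $j$. An element of $G$ is called \emph{hyperbolic} if it has no eigenvalue of modulus $1$.

\begin{thm}\label{thmA}
The set $\mc R(s,\eps)$ is nonempty if and only if
\begin{equation}\label{cond}
|s|\leq2n|\chi|,\qquad s\in 2\Z,\qquad \eps_1\cdots\eps_q=(-1)^{nq+s/2}.
\end{equation}
In that case it is connected if $|s|<2n|\chi|$, and it has exactly $2^{2g}$ components if $|s|=2n|\chi|$. Thus $\mc R^*$ has
$$2^{q-1}\big(2^{2g+1}+2n|\chi|-1\big)$$
components. Each of them contains a direct sum of $n$ representations in $\SL(2,\R)$ with hyperbolic boundary holonomies.
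\end{thm}

The second theorem describes the equality locus
$$\Rmax=\{\rho\in\Hom(\pi,G):\sign(\rho)=2n|\chi|\},$$
with no assumption on the boundary. The value $-2n|\chi|$ reduces to this one, since conjugation by an antisymplectic involution reverses the signature. Let $\Sym_n$ be the space of real symmetric $n\times n$ matrices. For $C\in G^*$ let $K_C=(C+1)(C-1)^{-1}\in\mathfrak{sp}(E,\Omega)$ be the Cayley transform.

\begin{thm}\label{thmB}
The set $\Rmax$ is contained in $\mc R^*$.
\begin{enumerate}
\item If $g\geq1$, there is a $G$-equivariant homeomorphism
$$\Rmax\cong G\times_{\Or(n)}\Big(\Or(n)^{|\chi|+1}\times\Sym_n^{3|\chi|}\Big),$$
where $\Or(n)$ acts on all factors in the bracket by conjugation. In particular $G$ acts properly on $\Rmax$, and $\Rmax/G$ is homotopy equivalent to $\Hom(\pi,\Or(n))/\Or(n)$.
\item If $g=0$, the map $\rho\mapsto(K_{C_1},\dots,K_{C_{q-1}})$ identifies $\Rmax$ with the complement of the hypersurfaces $\det(K_j-1)=0$ in the open convex subset of $\mathfrak{sp}(E,\Omega)^{q-1}$ on which
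\begin{equation}\label{LMI}
\frac12\sum_{j}\Omega(K_jw_j,w_j)+\sum_{i<j}\Omega(w_i,w_j)
\end{equation}
is positive definite on $\{w\in E^{q-1}:w_1+\dots+w_{q-1}=0\}$.
\end{enumerate}
\end{thm}

For framed representations of maximal Toledo invariant, a model of the same shape as in (1) is due to Alessandrini, Guichard, Rogozinnikov and Wienhard \cite{AGRW}; see also Strubel \cite{St}. Those representations are discrete and faithful \cite{BIW}, and on closed surfaces maximal representations are Anosov \cite{BILW}. Points of $\Rmax$ need not be discrete or faithful, as holonomies of hyperbolic cone surfaces show \cite[Section 2]{KPW3}. They do keep the following part of the Anosov property. Write $\sigma_1\geq\dots\geq\sigma_{2n}$ for singular values in a symplectic basis, so that $\sigma_{n+1}=\sigma_n^{-1}$. Let $\bar\pi$ be the closed surface group obtained from $\pi$ by killing $c_1,\dots,c_q$.

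\begin{thm}\label{thmC}
Let $g\geq1$ and $\rho\in\Rmax$. There are constants $c,\kappa>0$ such that
$$\sigma_n\big(\rho(x_1\cdots x_l)\big)\geq c\,e^{\kappa l}$$
for every word $x_1\cdots x_l$ in the letters $a_i^{\pm1},b_i^{\pm1}$ whose $l+1$ initial subwords have distinct images in $\bar\pi$.
\end{thm}

Let us indicate the method. Put $A=A_1$ if $g\geq1$, and $A=C_1$ if $g=0$. When $A$ is hyperbolic, translates of its contracted Lagrangian form a polygon of Lagrangians. Generically, $\rho$ is then encoded, up to conjugation, by $2|\chi|$ invertible symmetric matrices and $r$ further invertible matrices, and $\sign(\rho)$ is the sum of the signatures of the former. These coordinates are in the spirit of \cite{AGRW}, but they use an invariant Lagrangian for $A$ alone, so they allow elliptic boundary holonomy. In positive genus, equality in \eqref{KPW} forces $A$ to be hyperbolic and the polygon to be generic, which gives Theorem \ref{thmB}(1).

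The main step towards Theorem \ref{thmA} is to make $A$ hyperbolic inside an arbitrary component of $\mc R^*$. For $g\geq1$ we combine twist deformations with an idea of Herman \cite{He}. For $g=0$ we degenerate all but two boundary holonomies to transvections. The coordinates then deform $\rho$ to a direct sum of representations in $\SL(2,\R)$, to which Goldman's theorem applies. Theorem \ref{thmC} comes from a lower bound for the intersection form which is uniform over finite covers.

Section \ref{sec1} contains the linear algebra, and Section \ref{sec2} constructs the coordinates. Theorems \ref{thmB}, \ref{thmA} and \ref{thmC} are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}, respectively.

\section{Signature, Maslov index and Cayley forms}\label{sec1}

In this section, we express the signatures of a pair of pants and of a one-holed torus by Maslov indices, and we derive the necessary conditions \eqref{cond}.

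\subsection{The Maslov index and Meyer's cocycle}
The Maslov index $\tau(L_1,L_2,L_3)$ of three Lagrangians is the signature of the quadratic form $\Omega(x_2,x_1)$ on the space of triples $x_i\in L_i$ with $x_1+x_2+x_3=0$. We use the following standard properties, see \cite{CLM}. The index is alternating and invariant under the symplectic group. Its absolute value is at most $\dim L_1$, with equality only for pairwise transverse triples. It is a cocycle, so that
$$\tau(L_1,\dots,L_p):=\sum_{i\in\Z/p}\tau(L,L_i,L_{i+1})$$
does not depend on the Lagrangian $L$.

We identify $E$ with $\R^n\oplus\R^n$, where $\Omega((x,y),(x',y'))=x\cdot y'-y\cdot x'$. The Lagrangians transverse to $\Lambda_\infty=0\oplus\R^n$ are the graphs $\Lambda(S)=\{(x,Sx)\}$ with $S\in\Sym_n$, and
\begin{equation}\label{tauS}
\tau(\Lambda_\infty,\Lambda(S),\Lambda(S'))=\sign(S'-S).
\end{equation}

For $C\in G$, the graph $\Gamma_C=\{(x,Cx)\}$ is Lagrangian in $(E\oplus E,(-\Omega)\oplus\Omega)$. Put
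$$m(A,B)=\tau(\Gamma_1,\Gamma_A,\Gamma_{AB})=\tau(\Gamma_B,\Gamma_{A^{-1}},\Gamma_1).$$
By the second expression, $m(A,B)$ is the signature of
\begin{equation}\label{meyer}
\Omega(x,Ax)+\Omega(y,By)\quad\text{on}\quad\{(x,y):(A-1)x=(B-1)y\}.
\end{equation}
Hence $m$ is symmetric and invariant under simultaneous conjugation.

We recall two facts from Meyer \cite{Me}; see also \cite{At,BCRR}. The signature of a flat bundle is additive when the surface is cut along disjoint simple closed curves. A pair of pants with boundary holonomies $A,B,(AB)^{-1}$ has signature $m(A,B)$. (This fixes the overall sign convention.) Consequently a one-holed torus with generators $A,B$ has signature $m(A,BA^{-1}B^{-1})$.

For a Lagrangian $L\subset E$ put $f_L(C)=\tau(\Gamma_1,\Gamma_C,L\oplus L)$. By the definition of $\tau$, this is the signature of $\Omega(x,Cx)$ on $\{x:(C-1)x\in L\}$. Therefore
$$f_{DL}(DCD^{-1})=f_L(C),\qquad f_L(C^{-1})=-f_L(C).$$
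If $C\in G^*$ then $|f_L(C)|\leq n$, and if moreover $CL=L$ then $f_L(C)=0$. Identities such as \eqref{cob1} below go back to Turaev \cite{Tu} and Walker, see \cite{GM}.

\begin{lemma}\label{lemcob}
For $A,B\in G$ and every Lagrangian $L$,
\begin{align}
m(A,B)&=\tau(L,AL,ABL)+f_L(A)+f_L(B)-f_L(AB)\label{cob1}\\
&=\tau(L,BL,ABL)+f_{BL}(A)+f_L(B)-f_L(AB).\label{cob2}
\end{align}
If $M_0$ is a Lagrangian and
\begin{equation}\label{Mi}
M_1=BA^{-1}B^{-1}M_0,\quad M_2=A^{-1}B^{-1}M_0,\quad M_3=B^{-1}M_0,\quad M_4=[A,B]M_0,
\end{equation}
then
\begin{equation}\label{handle}
m(A,BA^{-1}B^{-1})+f_{M_0}([A,B])=\tau(M_0,M_1,M_2,M_3,M_4).
\end{equation}
\end{lemma}

\begin{proof}
The definition of $\tau$ gives $\tau(\Gamma_D,L\oplus M,L\oplus M')=\tau(DL,M,M')$. Use the cocycle property, first with $L\oplus L$ and then with $L\oplus AL$ as auxiliary Lagrangian:
\begin{align*}
m(A,B)&=f_L(A)+\tau(\Gamma_A,\Gamma_{AB},L\oplus L)-f_L(AB),\\
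\tau(\Gamma_A,\Gamma_{AB},L\oplus L)&=f_L(B)+\tau(ABL,L,AL)-\tau(AL,L,AL).
\end{align*}
This proves \eqref{cob1}. Applying it to $m(B,B^{-1}AB)=m(A,B)$ gives \eqref{cob2}. Comparing the two, with $M=BL$ arbitrary, we get
$$f_L(A)-f_M(A)=\tau(L,M,AM,AL).$$
Now $f_{M_0}(BA^{-1}B^{-1})=-f_{M_3}(A)=-f_{M_2}(A)$. So by \eqref{cob2} the left side of \eqref{handle} equals
$$\tau(M_0,M_1,M_4)+f_{M_1}(A)-f_{M_2}(A)=\tau(M_0,M_1,M_4)+\tau(M_1,M_2,M_3,M_4),$$
which is the right side.
\end{proof}

\subsection{Cayley forms}
For $C\in G$ let $V_C=(C-1)E$, which is the $\Omega$-orthogonal of $\ker(C-1)$. Following Wall \cite{Wall}, define on $V_C$
$$\beta_C\big((C-1)x,w'\big)=\Omega(x,w'),\qquad X_C(w)=\beta_C(w,w).$$
Expanding $\Omega(Cx,Cx')=\Omega(x,x')$ gives
\begin{equation}\label{skew}
\beta_C(w',w)-\beta_C(w,w')=\Omega(w,w').
\end{equation}
For $C\in G^*$ we have $X_C(w)=\frac12\Omega(K_Cw,w)$. The Cayley transform is a diffeomorphism from $G^*$ onto $\{K\in\mathfrak{sp}(E,\Omega):\det(K-1)\neq0\}$. So $C\mapsto X_C$ is an open embedding of $G^*$ in the space of quadratic forms on $E$. For $A,B\in G^*$, formula \eqref{meyer} and a direct multiplication give
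\begin{equation}\label{sum}
m(A,B)=\sign(X_A+X_B),\qquad (A-1)(K_A+K_B)(B-1)=2(AB-1).
\end{equation}
The unitary version of \eqref{sum} is the basic tool of \cite{Wan}.

We write $T_u^ax=x+a\,\Omega(x,u)u$ for $u\in E$ and $a\in\R$. These transvections are exactly the elements $T\in G$ with $\rank(T-1)\leq1$.

\begin{lemma}\label{lemT}
Let $C\in G$, $u\in V_C$, $\xi=X_C(u)$ and $C'=T_u^aC$. Then $V_{C'}\subset V_C$, with equality if and only if $1+a\xi\neq0$. In that case
\begin{equation}\label{trans}
X_{C'}=X_C-\frac{a}{1+a\xi}\,\beta_C(u,\cdot)^2,\qquad X_{C'}(u)=\frac{\xi}{1+a\xi}.
\end{equation}
If $\xi\neq0$ and $\Omega(u,V_C)\neq0$, then $X_{C'}$ converges to an indefinite form as $|a|\to\infty$.
\end{lemma}

\begin{proof}
Write $\beta=\beta_C$, $w=(C-1)x$ and $w'=(C'-1)x$. By \eqref{skew} we have $\Omega(Cx,u)=\beta(u,w)$, so $w'=w+a\beta(u,w)u$. The endomorphism $w\mapsto w'$ of $V_C$ has determinant $1+a\xi$. Moreover
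$$X_{C'}(w')=\beta(w,w')=X_C(w')-a\beta(u,w)\beta(u,w'),\qquad \beta(u,w')=(1+a\xi)\beta(u,w).$$
This gives \eqref{trans}. The limit form $X_C-\xi^{-1}\beta(u,\cdot)^2$ vanishes at $u$, and by \eqref{skew} its differential at $u$ is $\Omega(u,\cdot)|_{V_C}\neq0$. Hence it takes both signs.
\end{proof}

\subsection{Necessary conditions}

\begin{prop}\label{propnec}
\begin{enumerate}
\item The signature is locally constant on $\mc R^*$, and \eqref{cond} holds whenever $\mc R(s,\eps)\neq\emptyset$.
\item If $\rho\in\Rmax$, then $\rho\in\mc R^*$, and every nonseparating simple closed curve has hyperbolic holonomy.
\end{enumerate}
\end{prop}

\begin{proof}
(1) On $\mc R^*$ we have $\mathrm H^*(\partial\Sigma;\mc E)=0$. So the cup product is a nondegenerate form on all of $\mathrm H^1(\Sigma;\mc E)$, a space of constant dimension $2n|\chi|$. It varies continuously, hence its signature is locally constant.

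Cut $\Sigma$ into $|\chi|$ pairs of pants. The bound $|m|\leq2n$ recovers $|s|\leq 2n|\chi|$. After a small perturbation, all cutting curves have holonomy in $G^*$, because this Zariski open condition on $G^r$ holds for sums of Fuchsian representations with hyperbolic boundary. For each pair of pants, \eqref{sum} now shows that $m(A,B)$ is even and
$$\eps(A)\eps(B)\eps(AB)=\sgn\det(X_A+X_B)=(-1)^{n-m(A,B)/2}.$$
Multiply these identities. Each cutting curve occurs twice, $\eps(C^{-1})=\eps(C)$, and $\chi\equiv q \pmod 2$. This gives \eqref{cond}.

(2) Every pair of pants in every decomposition has signature $2n$. The three graphs are then pairwise transverse, so its three boundary holonomies lie in $G^*$. In particular $\rho\in\mc R^*$. For the first handle we find that $X_{A_1}-X_{A_1}\circ B_1^{-1}$ is positive definite. Its Hermitian extension to $E\otimes\mathbb C$ would vanish on an eigenvector of $B_1$ with eigenvalue of modulus $1$. So $B_1$ is hyperbolic. Any nonseparating simple closed curve is $b_1$ for a suitable standard system of generators.
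\end{proof}

\section{Coordinates}\label{sec2}

In this section, we parametrize an open dense subset of the representations for which one chosen element is hyperbolic. From now on we put
\begin{align*}
&A=A_1,\quad B=B_1,\quad D=\prod_{i\geq2}[A_i,B_i]\cdot C_1\cdots C_q,\quad I=\{1,\dots,q\}&&\text{if }g\geq1,\\
&A=C_1,\quad D=C_2\cdots C_q,\quad I=\{2,\dots,q\}&&\text{if }g=0.
\end{align*}
The relation in $\pi$ reads $DA=BAB^{-1}$ in the first case and $DA=1$ in the second.

If $A$ is hyperbolic, its generalized eigenspaces for eigenvalues of modulus less than $1$ span a Lagrangian $L_A$, which depends continuously on $A$. An $A$-invariant Lagrangian on which $A$ has spectral radius less than $1$ exists only if $A$ is hyperbolic, and then it equals $L_A$. We shall use two elementary facts.
\begin{itemize}
\item[(F1)] If $(M,M')$ and $(N,N')$ are transverse pairs of Lagrangians, every isomorphism $M\to N$ extends to a unique element of $G$ sending $M'$ to $N'$.
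\item[(F2)] If $A$ and $H$ are hyperbolic, every isomorphism $L_A\to L_H$ intertwining their restrictions extends to a unique element of $G$ conjugating $A$ to $H$.
\end{itemize}
The second is the first applied to $(L_A,L_{A^{-1}})$ and $(L_H,L_{H^{-1}})$. Both extensions are continuous in the data.

\subsection{The polygon of a representation}
Suppose that $A$ is hyperbolic. Start from $L_0=L_A$ and read the factors of $D$ from right to left. If $M_0$ is the last Lagrangian constructed, a factor $C_j$ appends $C_jM_0$, and a factor $[A_i,B_i]$ appends the four Lagrangians \eqref{Mi} formed with $A_i,B_i$. We obtain a sequence $L_0,\dots,L_k=DL_0$, in which $C_jL_{q-j}=L_{q-j+1}$ for $j\in I$.

If $g=0$, then $k=q-1$ and $L_k=L_0$; we put $p=k$. If $g\geq1$, then $k=4g-4+q$; we put $L_{k+1}=BL_0$ and $p=k+2$. The \emph{polygon} of $\rho$ is the cyclic sequence $(L_0,\dots,L_{p-1})$. In both cases
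\begin{equation}\label{count}
p-2+|I|=2|\chi|.
\end{equation}

\begin{prop}\label{propformula}
If $A$ is hyperbolic, then
$$\sign(\rho)=\sum_{i=1}^{p-2}\tau(L_0,L_i,L_{i+1})+\sum_{j\in I}f_{L_{q-j}}(C_j).$$
\end{prop}

\begin{proof}
By additivity, $\sign(\rho)$ is the sum of the signatures of the $g$ one-holed tori and of the numbers $m(F,D')$. Here $F$ runs over the factors of $D$, and $D'$ is the product of the factors to the right of $F$. By \eqref{cob2},
$$m(F,D')=\tau(L_0,D'L_0,FD'L_0)+f_{D'L_0}(F)+f_{L_0}(D')-f_{L_0}(FD').$$
Sum over $F$, and apply \eqref{handle} with $M_0=D'L_0$ when $F$ is a commutator. All terms other than the first torus then add up to
$$\tau(L_0,\dots,L_k)+\sum_{j\in I}f_{L_{q-j}}(C_j)-f_{L_0}(D).$$
If $g=0$, then $f_{L_0}(D)=0$ and we are done. If $g\geq1$, apply \eqref{handle} to the first torus with $M_0=L_k$. Since $[A,B]=D^{-1}$, we have $M_1=M_4=L_0$ and $f_{M_0}([A,B])=-f_{L_0}(D)$. Also $BM_2=L_0$ and $BM_3=L_k$. So this torus contributes
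$$f_{L_0}(D)+\tau(L_0,M_2,M_3)=f_{L_0}(D)+\tau(L_{k+1},L_0,L_k),$$
and the formula follows.
\end{proof}

\subsection{Parametrization}

\begin{lemma}\label{lemmono}
Let $M,M'$ be transverse Lagrangians, and let $C\in G$ satisfy $CM=M'$. Let $\gamma_C$ be the bilinear form $\Omega(x,Cx')$ on $M$; giving it is equivalent to giving $C|_M$. Projection along $M$ maps $\{v:(C-1)v\in M\}$ isomorphically onto $M'$. Let $\psi_C$ be the quadratic form on $M'$ corresponding to $\Omega(v,Cv)$.

Then $C\mapsto(\gamma_C,\psi_C)$ is a homeomorphism onto the set of pairs formed by a nondegenerate bilinear form on $M$ and an arbitrary quadratic form on $M'$. In dual bases of $M$ and $M'$,
$$f_M(C)=\sign\psi_C,\qquad \det(1-C)=\det\gamma_C\cdot\det\psi_C.$$
\end{lemma}

\begin{proof}
Take $M=\R^n\oplus0$ and $M'=0\oplus\R^n$. The elements in question are
$$C=\begin{pmatrix}0&-\gamma^{-\top}\\ \gamma&\gamma S\end{pmatrix},\qquad \gamma\in\GL(n,\R),\quad S\in\Sym_n,$$
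and $\gamma_C=\gamma$. The vector $v=(x,y)$ satisfies $(C-1)v\in M$ if and only if $x=(\gamma^{-1}-S)y$. Then $\Omega(v,Cv)=y\cdot(\gamma^{-1}+\gamma^{-\top}-S)y$, so $\psi_C=\gamma^{-1}+\gamma^{-\top}-S$. Finally $\det(1-C)=\det(1-\gamma S+\gamma\gamma^{-\top})=\det\gamma\cdot\det\psi_C$.
\end{proof}

Let $\mc U\subset\mc R^*$ be the set where $A$ is hyperbolic, consecutive vertices of the polygon are transverse, and $L_0$ is transverse to $L_1,\dots,L_{p-1}$. Let $\mc U_0\subset\mc U$ be defined by $L_0=\Lambda_\infty$, so that $\mc U=G\cdot\mc U_0$. On $\mc U_0$ write $L_i=\Lambda(S_i)$ for $1\leq i\leq p-1$. Identify these $L_i$ with $\R^n$ by the first projection, and $L_0$ by the second. We attach the following matrices to $\rho\in\mc U_0$:
\begin{enumerate}
\item[(a)] $S_1$, and $\Delta_i=S_{i+1}-S_i$ for $1\leq i\leq p-2$;
\item[(b)] $\psi_j=\psi_{C_j}$ for $j\in I$, and $\gamma_j=\gamma_{C_j}$ for $j\in I\setminus\{q\}$, relative to the pair $(L_{q-j},L_{q-j+1})$;
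\item[(c)] $A_i|_{M_1}:M_1\to M_4$ and $B_i|_{M_3}:M_3\to M_0$ for $2\leq i\leq g$, where $M_0,\dots,M_4$ are the vertices belonging to $[A_i,B_i]$;
\item[(d)] $h=A|_{L_0}$ and, if $g\geq1$, also $\phi=B|_{L_0}:L_0\to L_{k+1}$.
\end{enumerate}

\begin{prop}\label{propcoord}
These matrices define a homeomorphism from $\mc U_0$ onto the set of all tuples in which $S_1$ is symmetric, the $2|\chi|$ matrices $\Delta_i,\psi_j$ are symmetric and invertible, the remaining $r$ matrices are invertible, and $h$ has spectral radius less than $1$.
\end{prop}

\begin{proof}
The matrices of a point of $\mc U_0$ have these properties, by Lemma \ref{lemmono}. We construct the inverse map. The data (a) give the polygon. By \eqref{Mi}, for $i\geq 2$ we must have
$$A_i(M_1,M_2)=(M_4,M_3),\qquad B_i(M_3,M_2)=(M_0,M_1),$$
and conversely these equations imply \eqref{Mi}. So (c) and (F1) give $A_i$ and $B_i$. The data (b) give $C_j$ for $j\in I\setminus\{q\}$. Writing $D=D'C_q$, we now know $D'$, and $D'L_1=L_k$.

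If $g=0$, put $H=1$. If $g\geq1$, let $H$ be the unique element of $G$ which acts on $L_{k+1}$ by $\phi h\phi^{-1}$ and sends $L_0$ to $L_k$. In both cases the relation forces $DA=H$. Hence
$$C_q|_{L_0}=D'^{-1}\circ H\circ h^{-1}:L_0\to L_1 .$$
Together with $\psi_q$, this determines $C_q$ and therefore $D$. Put $A=D^{-1}H$. Then $A|_{L_0}=h$, so $A$ is hyperbolic and $L_A=L_0$. If $g\geq1$, (F2) gives a unique $B$ which extends $\phi$ and satisfies $BAB^{-1}=H$.

The resulting elements satisfy the relation of $\pi$. By Lemma \ref{lemmono} they define a point of $\mc U_0$, and it has the given coordinates. Every step was forced and continuous.
\end{proof}

Let $\varrho$ denote the spectral radius. The map
\begin{equation}\label{rescale}
h\mapsto h/(1-\varrho(h))
\end{equation}
is a conjugation equivariant homeomorphism from $\{h\in\GL(n,\R):\varrho(h)<1\}$ onto $\GL(n,\R)$.

The \emph{type} of $\rho\in\mc U_0$ is the triple $(t,\eps',\eta)$ defined as follows. The vector $t\in\{-n,-n+2,\dots,n\}^{2|\chi|}$ lists the signatures of the $\Delta_i$ and the $\psi_j$. Next, $\eps'=(\eps(C_1),\dots,\eps(C_{q-1}))$. If $g\geq1$, then $\eta\in\{\pm1\}^{2g}$ lists the signs of the determinants in (c) and (d); if $g=0$, it is empty.

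\begin{cor}\label{cortype}
\begin{enumerate}
\item Every triple $(t,\eps',\eta)$ occurs, and the points of $\mc U_0$ of this type form a connected set. Their signature is the sum of the entries of $t$.
\item Under direct sums, the vectors $t$ add, while $\eps'$ and $\eta$ multiply entrywise.
\item A component of $\mc R^*$ which contains a point with $A$ hyperbolic meets $\mc U_0$.
\end{enumerate}
\end{cor}

\begin{proof}
For $j\in I\setminus\{q\}$ we have $\eps(C_j)=\sgn(\det\gamma_j\det\psi_j)$. If $g=0$, then $\eps(C_1)=(-1)^n\sgn\det h$. So prescribing the type amounts to prescribing the signature of each $\Delta_i,\psi_j$ and the sign of the determinant of each of the $r$ invertible matrices. With Proposition \ref{propformula}, \eqref{tauS} and \eqref{rescale}, this proves (1). The coordinates of a direct sum are block diagonal, which proves (2).

For (3), fix a hyperbolic $A$. The representations with this value of $A$ form a copy of the connected manifold $G^{r-1}$, in which $\mc U$ is defined by the nonvanishing of finitely many analytic functions. By Proposition \ref{propcoord} and (F2), a conjugate of $A$ occurs in $\mc U_0$, so none of these functions is identically zero. Hence the component, being open, meets $\mc U$. It meets $\mc U_0$ because $G$ is connected.
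\end{proof}

\section{The equality case}\label{sec3}

In this section, we prove Theorem \ref{thmB}. The inclusion $\Rmax\subset\mc R^*$ is part of Proposition \ref{propnec}.

\subsection{Positive genus}

\begin{proof}[Proof of Theorem \ref{thmB}(1)]
Let $\rho\in\Rmax$. Then $A$ is hyperbolic by Proposition \ref{propnec}. By \eqref{count}, the formula of Proposition \ref{propformula} has $2|\chi|$ terms, each at most $n$. So all of them equal $n$. In particular each triple $(L_0,L_i,L_{i+1})$ is pairwise transverse, and since $p\geq3$ this gives $\rho\in\mc U$. Thus $\Rmax$ consists exactly of the conjugates of the points of $\mc U_0$ at which all $\Delta_i$ and $\psi_j$ are positive definite.

By \eqref{tauS}, $G$ acts transitively on triples of Maslov index $n$, and the stabilizer of $(\Lambda_\infty,\Lambda(0),\Lambda(1))$ is the diagonal copy of $\Or(n)$. The equivariant map $\rho\mapsto(L_0,L_1,L_2)$ therefore identifies $\Rmax$ with $G\times_{\Or(n)}\mc F$, where $\mc F\subset\Rmax\cap\,\mc U_0$ is defined by $S_1=0$ and $\Delta_1=1$.

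By Proposition \ref{propcoord} and \eqref{rescale}, $\mc F$ is a product of $2|\chi|-1$ cones of positive definite matrices and $r$ copies of $\GL(n,\R)$. The group $\Or(n)$ acts on every factor by conjugation. The polar decomposition and the matrix logarithm are equivariant, so $\mc F\cong\Or(n)^r\times\Sym_n^{2|\chi|-1+r}$. It remains to recall that $r=|\chi|+1$.
\end{proof}

\subsection{Genus zero}

\begin{proof}[Proof of Theorem \ref{thmB}(2)]
Let $C_1,\dots,C_{q-1}\in G^*$. We show by induction on $q$ that $\rho\in\Rmax$ if and only if \eqref{LMI} is positive definite. For $q=3$ this is \eqref{sum}.

Let $q>3$. Either condition implies $X_{C_1}+X_{C_2}>0$; for the second one, restrict to vectors $(u,-u,0,\dots,0)$. We may therefore assume this inequality, and then $C_1C_2\in G^*$ by \eqref{sum}. Given $w=(C_1C_2-1)x$, put $w_1=(C_1-1)C_2x$ and $w_2=(C_2-1)x$. Then
$$w_1+w_2=w=K_{C_1}w_1-K_{C_2}w_2,$$
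and $\Omega(C_2x,C_1C_2x)+\Omega(x,C_2x)+\Omega(w_1,w_2)=\Omega(x,C_1C_2x)$. It follows that, for all $u\in E$,
$$X_{C_1}(w_1+u)+X_{C_2}(w_2-u)+\Omega(w_1+u,w_2-u)=X_{C_1C_2}(w)+(X_{C_1}+X_{C_2})(u).$$
So \eqref{LMI} is the orthogonal sum of $X_{C_1}+X_{C_2}$ and of the form \eqref{LMI} for the tuple $(C_1C_2,C_3,\dots,C_{q-1})$. The claim follows from the induction hypothesis and additivity of the signature.
\end{proof}

\section{Connected components}\label{sec4}

In this section, we prove Theorem \ref{thmA}. The first two subsections establish the following statement.

\begin{prop}\label{prophyp}
Every component $\mc C$ of $\mc R^*$ contains a point at which $A$ is hyperbolic. Hence $\mc C$ meets $\mc U_0$.
\end{prop}

\subsection{Twisting a handle}

\begin{proof}[Proof of Proposition \ref{prophyp} for $g\geq1$]
Let $\nu(C)$ be the number of eigenvalues of $C$ of modulus greater than $1$, counted with multiplicity. This function is lower semicontinuous, and $C$ is hyperbolic if and only if $\nu(C)=n$. We show that from any point of $\mc C$ we can reach, inside $\mc C$, a point whose first generator $A'$ satisfies
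\begin{equation}\label{gain}
\nu(A')\geq\min\{\nu(B)+1,n\}.
\end{equation}
The argument rests on the identity $[AZ,B]=[A,B]$ for $Z$ commuting with $B$. Since also $[A,BZ]=[A,B]$ for $Z$ commuting with $A$, it applies with the two generators exchanged. Alternating the two operations then proves the proposition.

As $\mc C$ is open, we may assume that $B$ has distinct eigenvalues. Write $E=U^+\oplus E_0\oplus U^-$, according to whether the eigenvalues of $B$ have modulus greater than, equal to or less than $1$. Put $\nu=\dim U^+$ and $2d=\dim E_0$. The space $E_0$ is an orthogonal sum of planes on which $B$ is elliptic. So it has an $\Omega$-compatible complex structure $J$ commuting with $B$. The elements
$$Z=\diag(\lambda,e^{\theta J},\lambda^{-1}),\qquad \lambda>0,\ \theta\in\R,$$
form a connected subgroup of $G$ centralizing $B$. Replacing $A$ by $AZ$ therefore keeps us in $\mc C$.

After a perturbation, $A$ lies in the open Bruhat cell: $A=N^-\diag(\alpha,A_0,\alpha^{-\top})N^+$, where $N^-$ and $N^+$ are block lower and upper unipotent, and $A_0\in\Sp(E_0)$. If $d>0$, we may also assume that $A_0$ does not commute with $J$. Divide the first block column of $z-AZ$ by $\lambda$ and take a Schur complement. This gives
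$$\lim_{\lambda\to\infty}\lambda^{-\nu}\det(z-AZ)=\det(-\alpha)\,z^{\nu}\det(z-A_0e^{\theta J}).$$
So $\nu$ eigenvalues of $AZ$ tend to infinity, and $2d$ others tend to the eigenvalues of $A_0e^{\theta J}$. This proves \eqref{gain} if $d=0$. If $d>0$, it suffices to find $\theta$ with $\varrho(A_0e^{\theta J})>1$.

Here we follow the idea of \cite{He}. In a unitary basis of the $i$-eigenspace of $J$ and the conjugate basis,
$$A_0=\begin{pmatrix}a&b\\ \bar b&\bar a\end{pmatrix},\qquad aa^*=1+bb^*,\quad b\neq0.$$
Thus $|\det a|>1$. In the trigonometric polynomial $\tr\bigwedge^d\big((A_0e^{\theta J})^l\big)$, the coefficient of $e^{idl\theta}$ is $(\det a)^l$. If $\varrho(A_0e^{\theta J})\leq1$ for all $\theta$, this polynomial would be bounded by $\binom{2d}{d}$, and so would its coefficients. This is impossible for large $l$.
\end{proof}

\subsection{Degenerating to transvections}

Call a path $F(t)$ in $G^*$ \emph{admissible} if each sign, positive or negative, which is taken by the form $X_{F(0)}$ is taken by every $X_{F(t)}$.

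\begin{lemma}\label{lemadm}
\begin{enumerate}
\item Every $C\in G^*$ with distinct eigenvalues is the starting point of an admissible path ending at a hyperbolic element.
\item Let $F(t)$ be admissible. Let $T=T_u^a$ satisfy $TF(0)\in G^*$ and $\xi:=X_{F(0)}(u)\neq0$. After inserting a constant initial segment in $F(t)$, there is a path of transvections $T(t)$ with $T(0)=T$ such that $T(t)F(t)$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The element $C$ is an orthogonal sum of a hyperbolic part, which we leave fixed, and of rotations of symplectic planes. On such a plane $X_C=\mu(x^2+y^2)$ in symplectic coordinates, with $\mu\neq0$. Deform this form to $\mu(x^2+\lambda y^2)$, where $\lambda$ decreases from $1$ to a small negative value. The corresponding $K\in\mathfrak{sl}(2,\R)$ satisfies $\det(K-1)=1+4\mu^2\lambda>0$, so we get a path in $G^*$. The form keeps taking the sign of $\mu$. At the end $K$ has nonzero real eigenvalues, so the endpoint is hyperbolic.

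(2) First keep $F=F(0)$ fixed, and move $a$ away from $-1/\xi$. If $a>-1/\xi$, then by \eqref{trans} the form $X_{T_u^aF}$ decreases as $a$ increases, and it stays positive at $u$. If $a<-1/\xi$, the form increases as $a$ decreases, and it stays negative at $u$. In both cases no sign is lost, and we can make $|a|$ as large as we like.

The set of lines on which $\xi X_{F(t)}>0$ is nonempty by admissibility. It is path connected, since it retracts to the projectivization of a maximal positive subspace. The union of these sets over $t$ is open in $[0,1]\times\mathbb P(E)$. Hence there is a continuous $u(t)$ with $u(0)=u$ and $\xi X_{F(t)}(u(t))>0$. By Lemma \ref{lemT} and compactness, if $|a|$ is large then every $T^a_{u(t)}F(t)$ lies in $G^*$ and has an indefinite form. This is the second part of the required path.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prophyp} for $g=0$]
We regard $C_1,C_3,\dots,C_q$ as free variables, with $C_2^{-1}=C_3\cdots C_qC_1$. Let $\mc R^\sharp$ be the open set where $C_1,C_2\in G^*$, and let $\mc K$ be the closure of $\mc C$ in $\mc R^\sharp$. Hyperbolicity is an open condition, so it is enough to find a point of $\mc K$ with $C_1$ hyperbolic. Call a point of $\mc K$ \emph{minimal} if it minimizes $\sum_{j\geq3}\rank(C_j-1)$ on $\mc K$.

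\smallskip
\emph{Step 1. If a path in $\mc R^\sharp$ starts at a minimal point, and no $\rank(C_j-1)$ exceeds its initial value along it, then all its points are minimal points of $\mc K$.}

Let $C\in G$ and $d=\dim\ker(C-1)$. A Lagrangian transverse to both $\Gamma_1$ and $\Gamma_C$ identifies the graphs $\Gamma_{C'}$, for $C'$ near $C$, with an open set of quadratic forms on $\Gamma_1$. The kernel of the form is $\Gamma_1\cap\Gamma_{C'}$. Passing to a Schur complement, we obtain a chart of $G$ centered at $C$, with values in a product of balls in $\Sym_d\times\R^e$, in which $\dim\ker(C'-1)$ is the corank of the first coordinate.

Around a point $\rho\in\mc K$, take a product of such charts contained in $\mc R^\sharp$. It contains a point of $\mc C$. Without leaving $\mc R^*$, we can scale the symmetric coordinates of that point towards $0$ and move the other coordinates freely. So $\mc K$ contains all points near $\rho$ which have the same ranks as $\rho$.

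The set of times at which the path lies in $\mc K$ is closed. At such a time the ranks have their initial values, by minimality. By semicontinuity the same holds at nearby times. Hence this set is also open.

\smallskip
\emph{Step 2. At a minimal point, $\rank(C_j-1)\leq1$ for all $j\geq3$.}

Fix $j\geq 3$, and put $C=C_j$, $V=V_C$ and $N=C_j\cdots C_qC_1C_3\cdots C_{j-1}$. Then $N$ is conjugate to $C_2^{-1}$, and replacing $C$ by $T_u^aC$ replaces $N$ by $T_u^aN$. At every minimal point,
\begin{equation}\label{block}
X_C(u)X_N(u)>0\qquad\text{for all $u\in V$ with $X_C(u)\neq0$}.
\end{equation}
Otherwise, let $a$ run from $0$ to $-1/X_C(u)$. Then $1+aX_N(u)\geq1$ throughout. By Lemma \ref{lemT} the path stays in $\mc R^\sharp$, and the rank drops at its end, contradicting Step 1.

It follows that $X_C$ is semidefinite at every minimal point. Indeed, if it is indefinite, some nonzero $u\in V$ is a limit both of positive and of negative vectors, and \eqref{block} gives $X_N(u)=0$. But small changes of $C_1$ preserve minimality and $C$, and they move $N$ through an open set. So they can make $X_N(u)\neq0$, which is a contradiction.

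Suppose now that $\dim V\geq2$. If $V$ is isotropic, then $\beta_C$ is symmetric, and diagonalizing it expresses $C$ as a product of transvections along a basis of $V$. Moving this basis slightly gives, by Step 1, a minimal point at which $V$ is not isotropic. If $X_C=0$, then $\beta_C=-\frac12\Omega|_V\neq0$, and by \eqref{trans} we can make $X_C\neq0$ by a small transvection along a vector of $V$. We may thus choose $u\in V$ with $X_C(u)\neq0$ and $\Omega(u,V)\neq0$. By \eqref{block} and Step 1, the elements $T_u^aC$ with $aX_C(u)\geq0$ all give minimal points. For large $|a|$ their forms are indefinite by Lemma \ref{lemT}. This contradiction proves Step 2.

\smallskip
\emph{Step 3. Conclusion.}

Take a minimal point, and write $C_j=T_{u_j}^{a_j}$ with $u_j\neq0$ for $j\geq3$. Put $F_{q+1}=C_1$ and $F_j=C_jF_{j+1}$, so that $F_3=C_2^{-1}$. After a small change of $C_1$, it has distinct eigenvalues, all $F_j$ lie in $G^*$, and $X_{F_{j+1}}(u_j)\neq0$ for all $j$.

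Choose an admissible path from $C_1$ to a hyperbolic element. Apply Lemma \ref{lemadm}(2) successively for $j=q,q-1,\dots,3$, keeping $C_j$ constant if $C_j=1$. We obtain paths $C_j(t)$ such that all $F_j(t)$ are admissible. They define a path in $\mc R^\sharp$ to which Step 1 applies. Its endpoint lies in $\mc K$ and has $C_1$ hyperbolic.
\end{proof}

\subsection{The case $n=1$}

We use two known results on representations with hyperbolic boundary holonomies. For $\PSL(2,\R)$, two such representations with the same relative Euler number are joined by a path of such representations \cite[Theorem D]{Go}. For $\SL(2,\R)$, the signature of such a representation is twice its relative Euler number. The latter is the formula in \eqref{KPW}, in which the Rho invariant vanishes; see \cite[Sections 1 and 2]{KPW3}.

\begin{lemma}\label{lemone}
Let $n=1$. Every component of $\mc R^*$ contains a representation with hyperbolic boundary holonomies. If $(s,\eps)$ satisfies \eqref{cond} and $|s|<2|\chi|$, then $\mc R(s,\eps)$ is connected.
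\end{lemma}

\begin{proof}
Every component meets $\mc U_0$. In the proof of Proposition \ref{propcoord}, the restriction $C_q|_{L_0}$ does not depend on the $\psi_j$. So by Lemma \ref{lemmono}, multiplying all $\psi_j$ by a large positive number makes $|2-\tr C_j|$ large for every $j\in I$. If $g=0$, then $C_1=A$ is already hyperbolic. This proves the first claim.

Let $\rho,\rho'\in\mc R(s,\eps)$ have hyperbolic boundary holonomies. By the two results above, and path lifting, $\rho$ is joined in $\mc R^*$ to $\vartheta\rho'$ for some character $\vartheta:\pi\to\{\pm1\}$. Since $\eps(-C)=-\eps(C)$ for hyperbolic $C\in\SL(2,\R)$, we have $\vartheta(c_j)=1$ for all $j$. The group $\{\pm1\}^{2g}$ of such characters therefore acts transitively on the components of $\mc R(s,\eps)$. This settles the case $g=0$.

Let $g\geq1$. The group is abelian and transitive, so it suffices to show that each of its standard generators fixes some component. If $A_i$ is elliptic, we can move $B_i$ to $-B_i$ by multiplying it on the right by the circle centralizing $A_i$. The same holds with $A_i$ and $B_i$ exchanged. So we only need points of $\mc R(s,\eps)$ at which a prescribed one of $A_i,B_i$ is elliptic.

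Let $\Sigma'$ be the complement of the $i$-th one-holed torus. There is a representation on $\Sigma'$ with signature $s$, signs $\eps$ on the old boundary, and sign $-1$ on the new boundary circle. If $\chi(\Sigma')<0$, this follows from Corollary \ref{cortype}(1) and Proposition \ref{propnec}(1), because these data satisfy \eqref{cond} on $\Sigma'$. If $\Sigma'$ is an annulus, it is clear, because then $s=0$ and $\eps_1=-1$.

The holonomy of the new circle has trace greater than $2$. Such an element is conjugate to
$$P^{-2}=[J,P]=[P^{-1},J],$$
where $P=\diag(\lambda,\lambda^{-1})$ and $J$ is the rotation by a right angle. So the representation extends over the torus with either generator elliptic. By \eqref{cond}, the torus has signature $0$. The extension therefore lies in $\mc R(s,\eps)$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thmA}]
The conditions \eqref{cond} are necessary by Proposition \ref{propnec}. They are sufficient by Corollary \ref{cortype}(1): the sum of the entries of $t$ can be any even integer of absolute value at most $2n|\chi|$, the vector $\eps'$ is arbitrary, and then $\eps_q$ is forced by \eqref{cond}.

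Let $\mc C(t,\eps',\eta)$ be the component containing the points of type $(t,\eps',\eta)$. By Proposition \ref{prophyp}, every component is of this form. Choose an $n\times2|\chi|$ array of signs whose column sums are the entries of $t$. For each row, take a representation in $\SL(2,\R)$ whose type has this row as its first component. Give the first row the labels $\eps',\eta$, and give the other rows the labels $+1$. By Corollary \ref{cortype}(2), the direct sum lies in $\mc C(t,\eps',\eta)$. With Lemma \ref{lemone}, this proves the last assertion of the theorem.

Permuting the entries of a column does not change $t$. Permuting the entries of a row does not change the component: this is trivial for a constant row, and otherwise we apply Lemma \ref{lemone} to the corresponding summand. These two kinds of permutations generate all permutations of the entries of the array. Hence $\mc C(t,\eps',\eta)$ depends only on $(s,\eps',\eta)$, and $\mc R(s,\eps)$ has at most $2^{2g}$ components. This finishes the case $g=0$.

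If $|s|<2n|\chi|$, the array contains both signs, and we can arrange that its first row does. Lemma \ref{lemone} then lets us change $\eta$ arbitrarily, so $\mc R(s,\eps)$ is connected.

Finally let $g\geq1$ and $s=2n|\chi|$. By Theorem \ref{thmB}(1), $\Rmax$ has $2^r=2^{q-1}2^{2g}$ components. There are $2^{q-1}$ possible values of $\eps$, so each accounts for exactly $2^{2g}$ of them. The case $s=-2n|\chi|$ follows by symmetry.
\end{proof}

\section{Growth along self-avoiding paths}\label{sec5}

In this section, we prove Theorem \ref{thmC}. Fix $\rho\in\Rmax$ with $g\geq1$. We consider the regular covers $\Sigma'\to\Sigma$ defined by finite quotients of $\bar\pi$. Constants implicit in the symbol $\lesssim$ may depend on $\rho$, but not on the cover.

\subsection{A uniform bound for the intersection form}
The surface $\Sigma$ is a thickening of a rose with petals $a_i,b_i,c_1,\dots,c_{q-1}$. Let $Y\subset\Sigma'$ be the preimage of this rose. Then $\mathrm H_1(\Sigma';\mc E)$ is the space of cellular $1$-cycles of $Y$ with coefficients in $\mc E$. The fiber at every vertex is $E$. For a chain $z$ and a vertex $y$, let $z_{y,1},\dots,z_{y,2r}\in E$ be the outgoing coefficients of $z$ along the half-edges at $y$, listed in cyclic order. Put
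$$\|z\|^2=\sum_{y,i}|z_{y,i}|^2,\qquad Q(z)=\sum_y\sum_{i<j}\Omega(z_{y,i},z_{y,j}).$$
The polarization of $Q$ satisfies $|Q(z,z')|\lesssim\|z\|\,\|z'\|$ on all chains.

On cycles, $Q$ is the self-intersection form, up to an overall sign. To see this, push $Y$ off itself so that all crossings occur near vertices, and so that for $i\neq j$ the half-edge $i$ crosses the copy of the half-edge $j$ exactly when $i<j$. A crossing of a half-edge with its own copy contributes $0$. By Poincar\'e duality, the intersection form corresponds up to sign to the cup product form.

\begin{lemma}\label{lemgap}
Every cycle $z$ satisfies $\|z\|^2\lesssim|Q(z)|$.
\end{lemma}

\begin{proof}
Each boundary circle of $\Sigma'$ maps homeomorphically to its image. So pullback sends $\mc R^*(\Sigma)$ into $\mc R^*(\Sigma')$, and the signature of the pullback is constant on the component of $\rho$. By Theorem \ref{thmA}, this component contains a sum of representations in $\SL(2,\R)$ with hyperbolic boundary. For these the signature is twice the relative Euler number, which is multiplicative under covers. Hence the pullback of $\rho$ has signature $2n|\chi(\Sigma')|=\dim \mathrm H_1(\Sigma';\mc E)$, and $Q$ is definite on cycles.

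Let $e$ be an oriented edge, and let $z_e$ be the coefficient of $z$ at its origin. For $u\in E$, take the arc crossing the band of $e$, with coefficient $u$. Since each $C_j-1$ is invertible, its two endpoints can be cancelled by chains going once around the boundary circles on which they lie. After retraction to $Y$ we get a cycle $\zeta(e,u)$. It is supported within bounded distance of $e$, and
$$\|\zeta(e,u)\|\lesssim|u|,\qquad Q(z,\zeta(e,u))=\pm\Omega(z_e,u).$$
Choose $u_e$ with $|u_e|=|z_e|$ and $Q(z,\zeta(e,u_e))=|z_e|^2$, and put $z'=\sum_e\zeta(e,u_e)$. Then $Q(z,z')=\|z\|^2$. The supports have bounded overlap, so $\|z'\|\lesssim\|z\|$. The Cauchy--Schwarz inequality for $Q$ now gives $\|z\|^4\leq|Q(z)|\,|Q(z')|\lesssim|Q(z)|\,\|z\|^2$.
\end{proof}

\subsection{Singular values}

\begin{proof}[Proof of Theorem \ref{thmC}]
The group $\bar\pi$ is residually finite. So for a suitable cover, the word $x_1\cdots x_l$ defines an embedded edge path in $Y$. A flat section along it has values $v_k=\rho(x_1\cdots x_k)^{-1}v_0$ at the vertices.

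For $0\leq i<j\leq l$, let $z_1$ be the chain given by this section between the vertices $i$ and $j$. At every vertex it has at most two nonzero coefficients, and if there are two they are opposite. Hence $Q(z_1)=0$. Using the closed lifts of $c_1$ at the two ends, we find a chain $z_2$ such that $z_1+z_2$ is a cycle and $\|z_2\|\lesssim|v_i|+|v_j|$. Lemma \ref{lemgap} gives
$$\|z_1+z_2\|^2\lesssim|2Q(z_1,z_2)+Q(z_2)|\lesssim\|z_2\|\big(\|z_1\|+\|z_2\|\big),$$
so $\|z_1\|\lesssim\|z_2\|$. Thus there is $\Theta>1$, depending only on $\rho$, such that
\begin{equation}\label{flare}
\sum_{k=i}^j|v_k|^2\leq\Theta\big(|v_i|^2+|v_j|^2\big).
\end{equation}

Put $k_0=\lfloor l/2\rfloor$, $\delta=1-1/\Theta$ and $s_d=\sum_{|k-k_0|\leq d}|v_k|^2$. For $1\leq d\leq k_0$, inequality \eqref{flare} says that $s_d\leq\Theta(s_d-s_{d-1})$, that is, $s_{d-1}\leq\delta s_d$. Therefore
$$|v_{k_0}|^2\leq\Theta\,\delta^{k_0}\big(|v_0|^2+|v_l|^2\big).$$

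Let $\sigma=\sigma_n(\rho(x_1\cdots x_l))\geq1$. By the Cartan decomposition of $G$, there are unit vectors $v_0,w_0$ with $\Omega(v_0,w_0)=1$, $|v_l|=\sigma$ and $|w_l|=\sigma^{-1}$. Then
$$1=\Omega(v_{k_0},w_{k_0})\leq|v_{k_0}|\,|w_{k_0}|\leq2\Theta\,\delta^{k_0}\sigma.$$
Hence $\sigma\geq(2\Theta)^{-1}\delta^{-\lfloor l/2\rfloor}$, as required.
\end{proof}

\end{document}
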